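\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\BS}{BS}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Short Proofs for Shortcut Graphs and Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give short proofs of the four main theorems of Hoda's
  \emph{Shortcut graphs and groups}.  The central step is that a
  modular graph with no isometric cycle of length $2n$ satisfies a
  $2n$-point inequality, which makes it strongly shortcut.  This covers
  $\CAT(0)$ cube complexes, quadric complexes and Coxeter groups.  For
  systolic complexes we use only the convexity of balls.  We show that
  the standard Cayley graph of $\BS(1,2)$ is shortcut by counting the
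  edges of a cycle at each height, without describing the geodesics.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A long loop in a nonpositively curved space ought to admit a shortcut.
Hoda \cite{Hoda22} turned this expectation into two definitions.  A
graph is \emph{shortcut} if its long cycles are never isometrically
embedded, and \emph{strongly shortcut} if each long cycle has two
antipodal points whose distance is reduced by a definite factor.  He
showed that the strong property holds in many of the graphs studied in
geometric group theory, that both properties control filling functions,
and that the Baumslag-Solitar group $\BS(1,2)$ separates them.

The work in \cite{Hoda22} lies mostly in the examples.  Cube complexes
are handled by a count of hyperplanes together with Tur\'an's theorem.
Systolic and quadric complexes are reduced to cube complexes through
disk diagrams, a squaring theorem of Hoda and Osajda, and a
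characterization by bilipschitz cycles whose proof takes several pages.
The result on $\BS(1,2)$ rests on a detailed description of geodesics.
Later work has supplied further examples by way of asymptotic cones
\cite{Hoda24} and coarse injectivity \cite{HHP}.  In particular, cones
give another route to hyperbolic groups and, using \cite{Creutz,Hoda23},
to abelian groups; see \cite{HR}, which also has an elementary argument
for a product of two free groups.  Here we work directly with distances
in the graph and need none of these tools.

\subsection{Summary of results}

We prove the four main theorems of \cite{Hoda22}.  In
Theorem~\ref{B} the isodiametric bounds are sharper than the original
ones, and in Theorem~\ref{C} the groups $\Z$ and $\Z^2$ are replaced by
all finitely generated abelian groups.

\begin{mainthm}[Corollary~\ref{groups}]\label{A}
  Every shortcut group has a finite presentation.
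\end{mainthm}

\begin{mainthm}[Theorem~\ref{fill}, Corollary~\ref{groups}]\label{B}
  A shortcut graph or group has an exponential isoperimetric function
  and a quadratic isodiametric function.  If it is strongly shortcut,
  these can be taken polynomial and linear respectively.  The word
  problem of a shortcut group is decidable.
\end{mainthm}

\begin{mainthm}[Section~\ref{examples}]\label{C}
  A graph is strongly shortcut if it is
  \begin{itemize}
  \item hyperbolic,
  \item the $1$-skeleton of a finite dimensional $\CAT(0)$ cube complex,
  \item the $1$-skeleton of a systolic or quadric complex,
  \item the standard Cayley graph of a finitely generated Coxeter
    group, or
  \item any Cayley graph of a finitely generated abelian group.
  \end{itemize}
  Hence hyperbolic, cocompactly cubulated, systolic and quadric groups,
  finitely generated Coxeter groups, and finitely presented $C(6)$ and
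  $C(4)$-$T(4)$ groups are strongly shortcut.
\end{mainthm}

\begin{mainthm}[Theorems~\ref{bs} and~\ref{bsnot}]\label{D}
  The Cayley graph of $\BS(1,2)=\langle a,t\mid tat^{-1}=a^2\rangle$ is
  shortcut for the generators $a,t$ and is not shortcut for the
  generators $a,t,t^2$.  The group is shortcut but not strongly
  shortcut.
\end{mainthm}

The new arguments are those for Theorems~\ref{C} and~\ref{D}.  Three of
the cases of Theorem~\ref{C} come from one statement, which we have not
seen in the literature: \emph{a modular graph that is shortcut is
strongly shortcut} (Corollary~\ref{modular}).  For Theorems~\ref{A}
and~\ref{B} we keep Hoda's induction and drop his preliminary passage to
a free action.  No result of \cite{Hoda22} is assumed.

Several ideas come from elsewhere.  Hoda tests the strong shortcut
property on polygons with a fixed number of vertices in \cite{Hoda24},
where he also tightens almost isometric circles into quasi-isometric
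ones.  Our polygon inequality is akin to Dress's condition for finite
combinatorial dimension \cite{Dress,JL}.  Lemma~\ref{ladder} is a form
of falsification by fellow travelers \cite{NS}, proved by the pushing of
paths across squares that is customary in modular graphs \cite{CCHO}.
The embedding of a Coxeter group in a product of trees is due to
Dranishnikov and Januszkiewicz \cite{DJ}.  The linear isodiametric bound
for strongly shortcut groups was already known through work of
Papasoglu; see \cite[Introduction]{Hoda24}.

\subsection{Structure of the paper}

Sections~\ref{defs} and~\ref{basic} fix terminology and reduce the
strong shortcut property to an estimate on polygons.
Section~\ref{filling} proves Theorems~\ref{A} and~\ref{B},
Section~\ref{examples} proves Theorem~\ref{C}, and Section~\ref{bsgp}
proves Theorem~\ref{D}.

\section{Definitions}\label{defs}

Our graphs are connected and simplicial, and carry the path metric $d$
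in which edges have length $1$.  Generating sets are finite.  A
\emph{cycle} in a graph $\Gamma$ is a map $f\colon C\to\Gamma$, where
$C$ is a circle divided into $|C|$ unit edges and each edge is sent
isometrically onto an edge.  It is \emph{isometric} if $f$ is an
isometric embedding.  When $|C|\ge3$ it is enough to check this on
vertices.  The \emph{width} of $f$ is
\[ w(f)=\min\bigl\{d\bigl(f(p),f(q)\bigr) : p,q\in C
  \text{ antipodal}\bigr\}, \]
and $f$ is \emph{$\xi$-almost isometric} if $w(f)\ge\xi|C|/2$.

The graph $\Gamma$ is \emph{shortcut} if its isometric cycles have
bounded length.  It is \emph{strongly shortcut} if, for some
$\xi\in(0,1)$, its $\xi$-almost isometric cycles have bounded length.
A group has either property if it acts properly and cocompactly on a
graph with that property.

\section{Basic properties}\label{basic}

Whenever a cycle $f\colon C\to\Gamma$ is under discussion we write
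$L=|C|/2$.  Say that $\Gamma$ has \emph{ratio} $\lambda$ if there is a
constant $B$ such that $w(f)\le\lambda L+B$ for every cycle $f$.

\begin{lem}\label{ratio}
  A graph of ratio $\lambda<1$ is strongly shortcut.
\end{lem}
\begin{proof}
  If $\lambda<\xi<1$ and $w(f)\ge\xi L$ then $L\le B/(\xi-\lambda)$.
\end{proof}

For $n\ge2$, a \emph{$2n$-gon} is a family of vertices
$(x_i)_{i\in\Z/2n\Z}$, not necessarily distinct.  Its \emph{sides} and
\emph{diagonals} are the numbers
\[ s_i=d(x_i,x_{i+1}),\qquad D_i=d(x_i,x_{i+n}). \]

\begin{lem}\label{polygon}
  For every cycle $f$ and every $n\ge2$ there is a $2n$-gon in which
  every diagonal is at least $w(f)-1$ and any $k$ consecutive sides have
  sum at most $kL/n+1$.
\end{lem}
\begin{proof}
  Take $2n$ equally spaced points of $C$, move each by at most $1/2$ to
  a vertex, preserving their cyclic order, and apply $f$.
\end{proof}

\section{Filling properties and disk diagrams}\label{filling}

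Let $F_\theta(\Gamma)$ be the complex obtained by attaching a $2$-cell
to $\Gamma$ along every cycle of length at most $\theta$.  The filling
functions of $\Gamma$ are those of $F_\theta(\Gamma)$ for large
$\theta$.  The \emph{depth} of a disk diagram is the greatest distance
in its $1$-skeleton from a vertex to the boundary.  The diameter is at
most twice the depth plus the boundary length.

\begin{thm}\label{fill}
  Let $\Gamma$ be shortcut and let $\theta$ be large enough.  Then each
  cycle of length $N$ bounds a disk diagram in $F_\theta(\Gamma)$ of
  area at most $2^N$ and depth at most $N^2$.

  Let $\Gamma$ be strongly shortcut with constant $\xi$, let
  $\frac{1+\xi}{2}<\mu<1$, and define $r$ by $\mu^r=\frac12$.  Then, for
  $\theta$ large enough, the bounds can be replaced by $N^r$ and
  $N/(1-\mu)$.
\end{thm}
\begin{proof}
  We induct on $N$.  One cell suffices if $N\le\theta$, so let
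  $N>\theta$.  A geodesic chord between two vertices of the cycle splits
  it into two cycles.  In the first case the cycle is not isometric, so
  some chord is shorter than both arcs joining its ends, and the new
  cycles have length at most $N-1$.  In the second case some antipodal
  pair is at distance less than $\xi N/2$.  Taking the chord between
  the nearest vertices gives cycles of length at most
  $(1+\xi)N/2+2$, which is at most $\mu N$ if $\theta$ is large.

  Fill the two cycles and glue the diagrams along the chord.  The areas
  add, and the depth exceeds the larger of the two depths by at most
  $N$.  This completes the induction, since
  \[ 2\cdot2^{N-1}=2^N,\quad (N-1)^2+N\le N^2,\quad 2(\mu N)^r=N^r,\quad
    \frac{\mu N}{1-\mu}+N=\frac{N}{1-\mu}. \qedhere \]
\end{proof}

\begin{cor}\label{groups}
  Theorems~\ref{A} and~\ref{B} hold for groups.
\end{cor}
\begin{proof}
  This is the usual transfer of diagrams along a quasi-isometry.  Let
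  $G$ act properly and cocompactly on a (strongly) shortcut graph
  $\Gamma$.  Fix a vertex $o$.  For some integer $\rho$ we can choose,
  for each vertex $v$, an element $\gamma(v)\in G$ with
  $d(\gamma(v)o,v)\le\rho$.  The set $S=\{g: d(o,go)\le2\rho+1\}$ is
  finite.  It contains $g^{-1}\gamma(go)$ for all $g$, and
  $\gamma(u)^{-1}\gamma(v)$ for adjacent $u,v$, so it generates $G$.

  Given a loop $g_0,\dots,g_N=g_0$ in the Cayley graph of $S$, join the
  successive points $g_io$ by geodesics.  Fill the resulting cycle, of
  length at most $(2\rho+1)N$, by Theorem~\ref{fill} and relabel the
  vertices of the diagram using $\gamma$.  Joining each $g_i$ to
  $\gamma(g_io)$ adds a collar of $N$ cells of length at most
  $2\rho+4$.  So the finitely many relations of length at most
  $\max\{\theta,2\rho+4\}$ present $G$, and the bounds of
  Theorem~\ref{fill} persist up to linear changes.  A finite
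  presentation with a computable isoperimetric function has decidable
  word problem.
\end{proof}

\section{Examples}\label{examples}

By Lemma~\ref{ratio}, it suffices to find a ratio less than $1$ for each
graph in Theorem~\ref{C}.

\subsection{Hyperbolic graphs}

\begin{thm}
  Hyperbolic graphs have ratio $1/2$.
\end{thm}
\begin{proof}
  Gromov's four-point condition \cite[III.H.1]{BH} says that, for some
  $\delta$, every $4$-gon satisfies
  $D_0+D_1\le\max\{s_0+s_2,s_1+s_3\}+2\delta$.  Lemma~\ref{polygon} with
  $n=2$ then gives $w(f)\le L/2+\delta+2$.
\end{proof}

\subsection{Modular graphs}

A sequence of vertices $y_0,\dots,y_m$ is \emph{geodesic} if
$d(y_0,y_m)=\sum_j d(y_j,y_{j+1})$, and $v$ is \emph{between} $u$ and
$u'$ if the sequence $u,v,u'$ is geodesic.  A graph is \emph{modular}
if any three vertices have a \emph{median}, that is, a vertex between
each two of them.  Stepping from $v$ toward a median of $u,v,u'$ gives
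the only property that we need.
\begin{itemize}
\item[(M)] If $v$ is not between $u$ and $u'$, then some neighbor of $v$
  is closer than $v$ to both $u$ and $u'$.
\end{itemize}

\begin{lem}\label{ladder}
  Let $y_0,\dots,y_m$ be a nongeodesic sequence in a modular graph.
  For some $0\le a<b<m$, we can move each of $y_{a+1},\dots,y_b$ to a
  neighbor so that $d(y_a,y_{a+1})$ and $d(y_b,y_{b+1})$ decrease and no
  $d(y_j,y_{j+1})$ increases.
\end{lem}
\begin{proof}
  Let $a$ be the largest index for which $y_a,\dots,y_m$ is not
  geodesic.  Then $y_{a+1}$ is not between $y_a$ and $y_m$, so it has a
  neighbor $y'_{a+1}$ closer to both.

  Suppose that we have moved $y_j$ to a neighbor $y_j'$ closer to $y_m$.
  If $y_j'$ is also closer to $y_{j+1}$, we stop with $b=j$.  This
  happens at the latest when $j=m-1$.  Otherwise
  \[ d(y_j',y_{j+1})+d(y_{j+1},y_m)\ge d(y_j,y_m)>d(y_j',y_m), \]
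  so by (M) there is a neighbor $y'_{j+1}$ of $y_{j+1}$ closer to both
  $y_j'$ and $y_m$.  Then
  $d(y_j',y_{j+1}')=d(y_j',y_{j+1})-1\le d(y_j,y_{j+1})$, and we
  continue.
\end{proof}

\begin{thm}\label{inequality}
  Let $n\ge2$ and let $\Gamma$ be a modular graph with no isometric
  cycle of length $2n$.  Then every $2n$-gon in $\Gamma$ satisfies, for
  some $i$,
  \[ D_i+D_{i+1}\le\sum_{k\ne i,\,i+n}s_k. \]
\end{thm}
\begin{proof}
  Let $E_i$ be the left side minus the right side.  Like $D_i$, it
  depends only on $i$ modulo $n$, and congruences below are modulo $n$.
  Suppose that some $2n$-gon has all $E_i>0$, and take one of least
  perimeter $P=\sum_k s_k$.

  Consider the effect of applying Lemma~\ref{ladder} to a nongeodesic
  sequence $x_j,\dots,x_{j+m}$ with $m\le n+1$.  The sides $s_a$ and
  $s_b$ decrease, where $j\le a<b<j+m$, and no side increases.  At most
  $n$ consecutive vertices move, so each diagonal drops by at most $1$.
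  \begin{itemize}
  \item If $i\not\equiv a,b$, the right side drops by at least $2$.  So
    $E_i$ does not decrease.
  \item If $b-a<n$, the diagonals $D_a$ and $D_{b+1}$ are unchanged,
    since their ends do not move.  For $i\equiv a$ or $i\equiv b$ the
    left side therefore drops by at most $1$ and the right side by at
    least $1$.  Again $E_i$ does not decrease.
  \item If $b-a=n$, then $m=n+1$ and $a=j$, and $E_j$ drops by at most
    $2$.
  \end{itemize}
  The move reduces $P$.  By minimality, it is available only if $m=n+1$
  and $E_j\le2$.

  Taking $m=n$, we see that every sequence $x_j,\dots,x_{j+n}$ is
  geodesic.  Hence $D_j=P/2$ and $s_j=s_{j+n}$ for all $j$, and so
  $E_j=2s_j$.  In particular $s_j\ge1$.  The sequence
  $x_j,\dots,x_{j+n+1}$ has length $P/2+s_j$ and is therefore not
  geodesic, so $E_j\le2$.  Thus every side equals $1$, and the polygon
  is an isometric cycle of length $2n$, a contradiction.
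\end{proof}

\begin{cor}\label{modular}
  A modular graph with no isometric cycle of length $2n$, where $n\ge2$,
  has ratio $1-1/n$.  In particular, a modular graph is strongly
  shortcut as soon as it is shortcut.
\end{cor}
\begin{proof}
  Apply Theorem~\ref{inequality} to the polygon of Lemma~\ref{polygon}.
  The right side consists of two runs of $n-1$ sides, so
  $w(f)\le(1-1/n)L+2$.
\end{proof}

\subsection{\texorpdfstring{$\CAT(0)$}{CAT(0)} cube complexes}

The $1$-skeleton of a $\CAT(0)$ cube complex is a median graph
\cite{Chepoi}, and so is modular.  Each hyperplane separates the
complex in two and is crossed at most once by an edge-path geodesic,
and $n$ pairwise crossing hyperplanes meet in an $n$-cube \cite{Sageev}.

\begin{thm}\label{cube}
  The $1$-skeleton of a $\CAT(0)$ cube complex of dimension $k\ge1$ has
  ratio $k/(k+1)$.
\end{thm}
\begin{proof}
  In an isometric cycle of length $2n$, any two edges that are not
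  opposite lie on a common geodesic.  So a hyperplane meeting the cycle
  meets it in exactly one pair of opposite edges.  The $n$ hyperplanes
  obtained in this way pairwise cross, whence $n\le k$.  Now apply
  Corollary~\ref{modular} with $n=k+1$.
\end{proof}

\subsection{Cayley graphs of Coxeter groups}

Let $W$ be a finitely generated Coxeter group.  We recall some standard
facts \cite{Davis}.  The group $W$ is linear and acts properly on its
Davis complex.  The fixed set of a reflection, called its \emph{wall},
separates this complex in two.  The distance between vertices of the
standard Cayley graph is the number of walls that separate them.

\begin{thm}
  The standard Cayley graph of $W$ is strongly shortcut.
\end{thm}
\begin{proof}
  We recall the argument of \cite{DJ}.  By Selberg's lemma, $W$ has a
  torsion-free subgroup $H$ of finite index.  If distinct reflections
  $r,r'$ lie in the same coset of $H$, then $rr'$ is a nontrivial
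  element of $H$.  It has infinite order and so fixes no point, and
  hence the walls of $r$ and $r'$ are disjoint.  The walls thus fall
  into finitely many families of disjoint walls.  Each family has a
  dual tree, in which distance counts separating walls of that family.
  So the Cayley graph embeds isometrically in the $1$-skeleton of a
  finite product of trees.  The embedding preserves widths, and
  Theorem~\ref{cube} applies.
\end{proof}

\subsection{Systolic and quadric complexes}

In the $1$-skeleton of a systolic complex all isometric cycles have
length $3$ \cite{Chepoi}, and in that of a quadric complex they all have
length $4$ \cite{Hoda20}.  These characterizations serve as the
definitions in \cite{Hoda22}.  Graphs of the second kind are the
hereditary modular graphs of Bandelt \cite{Bandelt}, and in particular
are modular.  Corollary~\ref{modular} with $n=3$ gives the following.

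\begin{thm}
  The $1$-skeleton of a quadric complex has ratio $2/3$. \qed
\end{thm}

Graphs of the first kind have \emph{convex balls} \cite{SC,FJ}: a ball
about a vertex contains every vertex that is between two of its
vertices.  It is noted in \cite{CCG} that graphs with convex balls are
shortcut.  They are in fact strongly shortcut.

\begin{thm}
  A graph with convex balls has ratio $3/4$.  In particular, so does the
  $1$-skeleton of a systolic complex.
\end{thm}
\begin{proof}
  Let $y,y'$ be vertices within an integer distance $r$ of a vertex $x$.
  We claim that if a path $Q$ from $y$ to $y'$ visits a vertex $z$ with
  $d(x,z)=h$, then
  \[ h+d(y,y')\le|Q|+r. \]
  This is clear for $h\le r$, and we induct on $h$.  If $h>r$, then $Q$
  visits vertices at distance $h-1$ from $x$ both before and after $z$.
  By convexity, the subpath between two such visits is not a geodesic.
  Replacing it by a geodesic gives a shorter path, which still visits a
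  vertex at distance $h-1$ from $x$.  The claim follows.

  Taking $(x,y,z,y')=(x_0,x_1,x_2,x_3)$, we find that every $4$-gon
  satisfies $D_0+D_1\le s_1+s_2+\max\{s_0,s_3\}$.  Lemma~\ref{polygon}
  then gives $w(f)\le3L/4+2$.
\end{proof}

\subsection{Cayley graphs of abelian groups}

As in Hoda's treatment of $\Z^2$, we find the shortcut by rotating an
antipodal pair.

\begin{thm}
  The Cayley graph of a nontrivial abelian group $G$ with respect to a
  finite symmetric generating set $S$ has ratio $1-1/|S|$.
\end{thm}
\begin{proof}
  Write $G$ additively, with word length $|\cdot|$.  Doubling has finite
  kernel, so only finitely many $h\in G$ satisfy $|2h|\le|S|$.  Let $B$
  bound their lengths.

  Some letter $s$ labels $k\ge2L/|S|$ edges of a given oriented cycle
  $f$.  Rotating an antipodal pair through a half turn exchanges the two
  arcs that it bounds.  At some moment, therefore, the $s$-edges have
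  total length $k/2$ in each arc.  Move the two points to nearest
  vertices, and let $\alpha_u$ and $\beta_u$ count the occurrences of
  $u\in S$ in the resulting arcs.  Then $\alpha_s,\beta_s\ge k/2-1$.
  The first arc represents $g=\sum_u\alpha_uu=-\sum_u\beta_uu$, so
  \[ 2g=\sum_u(\alpha_u-\beta_u)u,\qquad
    \sum_u|\alpha_u-\beta_u|\le2L-k+2. \]
  Let $m_u$ be $(\alpha_u-\beta_u)/2$ rounded toward zero.  Then
  $h=g-\sum_um_uu$ satisfies $|2h|\le|S|$.  Hence
  \[ w(f)\le|g|+1\le\sum_u|m_u|+B+1\le\Bigl(1-\frac1{|S|}\Bigr)L+B+2.
    \qedhere \]
\end{proof}

This proves Theorem~\ref{C} for graphs.  Each group listed there acts
properly and cocompactly on one of these graphs.  For the small
cancellation groups, this is because finitely presented $C(6)$ groups
are systolic \cite{Wise,OP} and finitely presented $C(4)$-$T(4)$ groups
are quadric \cite{Hoda20}.

\section{The Baumslag-Solitar group
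  \texorpdfstring{$\BS(1,2)$}{BS(1,2)}}\label{bsgp}

Identify $\BS(1,2)$ with $\Z[\frac12]\rtimes\Z$, where
$(x,z)(x',z')=(x+2^zx',z+z')$, $a=(1,0)$ and $t=(0,1)$.  Call $z$ the
\emph{height} of $(x,z)$.  In the standard Cayley graph, a
\emph{vertical} step $t^{\pm1}$ changes the height by $\pm1$, and a
\emph{horizontal} step $a^{\pm1}$ at height $z$ changes $x$ by
$\pm2^z$.

\subsection{Geodesics}

Inserting or deleting a horizontal step in a path does not affect the
heights of the other steps.  This familiar observation (compare
\cite{MS}) gives two ways to shorten a path while keeping its ends.
\begin{enumerate}
\item Two horizontal steps at the same height in opposite directions can
  be deleted.  This saves two edges.
\item Two horizontal steps at height $z$ in the same direction can be
  traded for one at height $z+1$, provided the path visits that height.
  This saves one edge.
\end{enumerate}
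Together they imply the following.

\begin{lem}\label{onestep}
  A geodesic that visits height $M$ has at most one horizontal step at
  each height below $M$. \qed
\end{lem}

\subsection{Isometric cycles}

\begin{thm}\label{bs}
  Isometric cycles in the standard Cayley graph of $\BS(1,2)$ have
  length at most $5$.  Thus $\BS(1,2)$ is shortcut.  It is not strongly
  shortcut.
\end{thm}
\begin{proof}
  Suppose that $C$ is an oriented isometric cycle of length $N\ge6$.
  Let $M$ be its greatest height, and let $c_z$ be the signed number of
  its horizontal steps at height $z$.  Since $C$ is closed,
  $\sum_zc_z2^z=0$.

  We first show that $|c_M|\ge2$.  As $C$ is embedded, it does not stay
  at one height, so it has an arc labeled $ta^\ell t^{-1}$ with
  $\ell\ne0$ whose middle part is at height $M$.  Arcs of length $3$ are
  geodesic and $ta^{\pm1}t^{-1}=a^{\pm2}$, so $|\ell|\ge2$.  Thus $C$
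  has consecutive horizontal steps $e,e'$ at height $M$ in the same
  direction.  Any other edge lies, together with $e$ or $e'$, in an arc
  of length $m\le(N+1)/2$.  The ends of this arc are at distance
  $\min\{m,N-m\}\ge m-1$, so move (1) cannot apply to it.  Hence all
  horizontal steps at height $M$ have the same direction, and
  $|c_M|\ge2$.

  Now cut $C$ open at an end of $e$ if $N$ is even, and by removing $e$
  if $N$ is odd.  The two halves of the resulting path have length
  $\lfloor N/2\rfloor$, so they are geodesics, and each has an end at
  height $M$.  By Lemma~\ref{onestep}, $|c_z|\le2$ for all $z<M$.  Only
  finitely many $c_z$ are nonzero, so
  \[ 2\cdot2^M\le|c_M|2^M\le\sum_{z<M}|c_z|2^z<2\cdot2^M, \]
  a contradiction.

  Finally, the Dehn function of $\BS(1,2)$ is exponential
  \cite{Gersten}, so by Theorem~\ref{B} the group is not strongly
  shortcut.
\end{proof}

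\subsection{A Cayley graph with long isometric cycles}

We use the same cycles as Hoda, with a shorter verification.

\begin{thm}\label{bsnot}
  Let $\tau=t^2$.  For every $k\ge2$, the word
  $\tau^ka\tau^{-k}a\tau^ka^{-1}\tau^{-k}a^{-1}$ labels an isometric
  cycle of length $4k+4$ in the Cayley graph of $\BS(1,2)$ with
  generators $a,t,\tau$.
\end{thm}
\begin{proof}
  Start the cycle at $(0,0)$.  Its antipodal pairs of vertices are
  \[ \bigl\{(0,2i),(4^k+1,2i)\bigr\}\quad\text{and}\quad
    \bigl\{(1,2i),(4^k,2i)\bigr\},\qquad 0\le i\le k. \]
  It suffices to show that a path $Q$ joining such a pair has
  $|Q|\ge2k+2$.  Let $Q$ have $h$ horizontal steps, and let $j\ge0$ be
  the least integer such that $Q$ stays at heights at most $2j$.  Since
  $4^k\pm1$ is odd, some horizontal step is at height at most $0$.
  Hence
  \[ 4^k-1\le4^j(h-1)+1. \]
  Moreover $Q$ visits a height at most $0$ and a height at least $2j-1$,
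  and it ends at the height where it began.  Vertical steps now change
  the height by at most $2$, so there are at least $2j$ of them, and
  $|Q|\ge h+2j$.

  If $j>k$ we are done.  If $1\le j\le k$, the displayed inequality
  gives $h\ge4^{k-j}+1\ge2(k-j)+2$.  If $j=0$, it gives
  $h\ge4^k-1\ge2k+2$.
\end{proof}

\end{document}
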